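\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
\large First Betti number and collapse by counting points
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Zamora's bound on the loss of first Betti number in a collapse with Ricci curvature bounded below. Curvature enters only through the Bishop--Gromov inequality, and the same count gives the bound with the Hausdorff dimension of the limit.
\end{abstract}

\section{Introduction}

Write $\mathfrak{M}_{Ric}(n,c,D)$ for the family of closed connected Riemannian $n$-manifolds with $Ric \geq c$ and diameter at most $D$, and write $\beta_1(X) = \dim H_1(X;\mathbb{R})$, using singular homology. The purpose of this note is to give a short proof of the main theorem of \cite{zamora}.

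\begin{thm}\label{main}
(Zamora) Suppose that $X$ is the Gromov--Hausdorff limit of manifolds $X_i \in \mathfrak{M}_{Ric}(n,c,D)$, all satisfying $\beta_1(X_i) \geq r$. If some point of $X$ is $k$-regular, then
\[ \beta_1(X) \geq r+k-n. \]
\end{thm}

We obtain it from a packing estimate that makes no reference to regular points. Balls are open, and a set is \textit{$\varepsilon$-separated} if any two of its points are at distance greater than $\varepsilon$.

\begin{thm}\label{packing}
Suppose that $X$ is the Gromov--Hausdorff limit of manifolds $X_i \in \mathfrak{M}_{Ric}(n,c,D)$, all satisfying $\beta_1(X_i) \geq r \in \mathbb{N}$, and put $s = \max\{0, r-\beta_1(X)\}$. There is $C = C(n,c,D)$ such that for $0<\varepsilon \leq R \leq 1/(2s+1)$, every $\varepsilon$-separated subset $S$ of a ball of radius $R$ in $X$ satisfies
\[ \# S \leq C\,(2s+1)^n \, (R/\varepsilon)^{n-s}. \]
\end{thm}

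The reason is as follows. If $s$ homology classes are lost in the limit, then $X_i$ has $s$ independent short loops. In the free abelian cover of $X_i$, these loops produce $(R/\varepsilon)^s$ separated points above each point of $S$, all in a ball of radius comparable to $R$. By volume comparison, that ball has room for only a constant times $(R/\varepsilon)^n$ such points.

\begin{cor}\label{hausdorff}
In the setting of Theorem \ref{packing}, the Hausdorff dimension of $X$ satisfies $\beta_1(X) \geq r + \dim_H X - n$.
\end{cor}

\begin{rem}
Corollary \ref{hausdorff} is not a restatement of Theorem \ref{main}: Pan and Wei found Ricci limit spaces whose Hausdorff dimension exceeds the dimension of their regular set \cite{pan-wei}.
\end{rem}

The proof of Theorem \ref{main} in \cite{zamora} combines semi-local simple connectedness of Ricci limits \cite{wang}, two results of Kapovitch--Wilking \cite{kapovitch-wilking}, the Cheeger--Colding splitting theorem \cite{cheeger-colding}, and a structure theorem built on the work of Breuillard--Green--Tao \cite{bgt}. Santos-Rodr\'iguez and Zamora extended it to $RCD$ spaces \cite{santos-zamora}. Huang, Huang, Wang, and Zhu recently gave another proof \cite{hhwz}. They take an equivariant limit of the abelian covers, write the limit group as a product of $\mathbb{R}^{k_1} \times \mathbb{Z}^{k_2}$ and a compact group, prove that rank is stable under this convergence, and use lower semicontinuity of the rectifiable dimension. The proof below takes no limit of covers or groups and uses no structure theory of Ricci limit spaces. It does not recover the $RCD$ extension, in which $n$ is the rectifiable dimension of $X_i$.

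Our outline is closest to that of S. Huang and B. Wang, who treated smooth limits \cite{huang-wang}. They also relate the loss of Betti number to short loops and move these loops to a prescribed point, which they do with estimates of Colding--Naber type. Each of our steps has an ancestor as well. Lemma \ref{transfer} is the easy half of a comparison due to Sormani--Wei \cite{sormani-wei}. Lemma \ref{multiples} is an abelian version of the non-localness of the nilpotency rank of Naber--Zhang (\cite{naber-zhang}, Lemmas 5.2 and 5.3). Counting the points of a separated sublattice is Gromov's method for bounding $\beta_1$ (\cite{gromov}, Chapter 5), and we find the sublattice by Auerbach's classical choice of basis. Orbit growth has been played against the size of the base for open manifolds, for instance in \cite{anderson} and \cite{pan-ye}. What is added here is the observation that running Gromov's count simultaneously over all points of a separated set proves Theorem \ref{main}.

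\section{Preliminaries}

This section collects the textbook facts we need and proves three lemmas. Only Lemma \ref{multiples} among the three involves curvature.

\subsection{Gromov--Hausdorff topology and volume comparison}

A map $h: X \to Y$, possibly discontinuous, is an \textit{$\eta$-isometry} if it changes distances by at most $\eta$ and every point of $Y$ is within distance $\eta$ of a point of $h(X)$. If compact geodesic spaces $X_i$ converge to $X$, then $X$ is a compact geodesic space and there are $\eta_i$-isometries $h_i : X \to X_i$ with $0<\eta_i \to 0$ (\cite{bbi}, Chapter 7). A point $p \in X$ is \textit{$k$-regular} if $(\varepsilon^{-1}X,p)$ converges to $(\mathbb{R}^k,0)$ in the pointed Gromov--Hausdorff sense as $\varepsilon \to 0$.

\begin{thm}\label{BG}
(Bishop--Gromov) There is $C=C(n,c,D)$ with the following property. If $Y$ is a complete Riemannian $n$-manifold with $Ric \geq c$ and $0<\varepsilon \leq R \leq D+1$, then an $\varepsilon$-separated subset of a ball of radius $R$ in $Y$ has at most $C(R/\varepsilon)^n$ points.
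\end{thm}

This is the usual packing form of relative volume comparison (\cite{petersen}, Chapter 7). Indeed, the $\varepsilon/2$-balls around the points are disjoint, and all lie within $3R$ of the center of the one of least volume. So their number is at most $v(3R)/v(\varepsilon/2)$, where $v(t)$ is the volume of a $t$-ball in the model space of curvature $-|c|$, and $v(t)$ is comparable to $t^n$ for $t \leq 3D+3$. From now on $C$ denotes this constant.

\subsection{Homology and short loops}

For a closed Riemannian manifold $M$, let $V_\delta(M) \leq H_1(M;\mathbb{R})$ be the subspace spanned by the classes of all loops of length at most $\delta$, with arbitrary base points.

\begin{lem}\label{transfer}
If $X$ is a geodesic space and $h: X \to M$ is an $\eta$-isometry, then
\[ \beta_1(M) \leq \beta_1(X) + \dim V_{15\eta}(M). \]
\end{lem}

\begin{proof}
Call a singular simplex in $X$ \textit{small} if its image has diameter at most $4\eta$. The complex of small simplices computes $H_1(X;\mathbb{R})$ (\cite{hatcher}, Proposition 2.21). For each $a,b \in M$ fix a minimizing geodesic $[a,b]$ from $a$ to $b$. For a small 1-simplex $\sigma$ from $x$ to $y$, set $\phi(\sigma) = [hx,hy]$, which has length at most $5\eta$. Extended linearly, $\phi$ sends cycles to cycles, and it sends the boundary of a small 2-simplex to a triangle of perimeter at most $15\eta$. It therefore induces a linear map
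\[ H_1(X;\mathbb{R}) \to H_1(M;\mathbb{R})/V_{15\eta}(M), \]
and it suffices to show that this map is onto.

Cut a piecewise smooth loop $\gamma$ in $M$ into arcs $\gamma_j$ from $a_{j-1}$ to $a_j$ of length at most $\eta$, with $j$ running cyclically. Choose $x_j \in X$ with $d(hx_j,a_j) \leq \eta$. Then $d(hx_{j-1},hx_j) \leq 3\eta$ and $d(x_{j-1},x_j) \leq 4\eta$, so a minimizing geodesic $\sigma_j$ from $x_{j-1}$ to $x_j$ is small. The quadrilaterals
\[ \gamma_j + [a_j,hx_j] - \phi(\sigma_j) - [a_{j-1},hx_{j-1}] \]
have perimeter at most $6\eta$, and their sum is $\sum_j \gamma_j - \phi(\sum_j \sigma_j)$. Hence the cycle $\sum_j \sigma_j$ is mapped to the class of $\gamma$ modulo $V_{15\eta}(M)$.
\end{proof}

\subsection{The free abelian cover}

For $M \in \mathfrak{M}_{Ric}(n,c,D)$, let $\Lambda$ be the image of $H_1(M;\mathbb{Z})$ in $H_1(M;\mathbb{R})$, and let $\hat{M} \to M$ be the Riemannian cover given by the kernel of $\pi_1(M) \to \Lambda$. It is complete and has $Ric \geq c$. We write the action of its deck group $\Lambda$ as $\hat{x} \mapsto \hat{x}+g$. For $x \in M$ with a lift $\hat{x} \in \hat{M}$, set
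\[ |g|_x = d(\hat{x},\hat{x}+g), \qquad A_x(\varepsilon) = \{ g \in \Lambda : |g|_x \leq \varepsilon \}. \]
Because $\Lambda$ is abelian, $|g|_x$ does not depend on the lift. The function $|\cdot|_x$ is subadditive, the set $A_x(\varepsilon)$ is finite, and a loop at $x$ of length at most $\varepsilon$ has its class in $A_x(\varepsilon)$. The next lemma says that a class which is very short somewhere has, at every point, a short nonzero multiple.

\begin{lem}\label{multiples}
For each $\varepsilon \in (0,1]$ there is $\delta = \delta(n,c,D,\varepsilon)>0$ such that $V_\delta(M) \subset \mathrm{span}\, A_x(\varepsilon)$ for all $M \in \mathfrak{M}_{Ric}(n,c,D)$ and all $x \in M$.
\end{lem}

\begin{proof}
Take an integer $N > C((D+1)/\varepsilon)^n$ and put $\delta = 1/N$. Let $g \neq 0$ be the class of a loop of length at most $\delta$ based at $y \in M$, and choose lifts with $d(\hat{x},\hat{y}) \leq D$. For $m = 0,\ldots,N-1$,
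\[ d(\hat{x}+mg,\hat{y}) \leq d(\hat{x}+mg,\hat{y}+mg) + m|g|_y < D+1. \]
By Theorem \ref{BG}, two of the $N$ distinct points $\hat{x}+mg$ are at distance at most $\varepsilon$. So $A_x(\varepsilon)$ contains a nonzero multiple of $g$.
\end{proof}

\begin{lem}\label{basis}
(Auerbach) A finite subset $A$ of a real vector space contains a basis of $\mathrm{span}\, A$ in which every element of $A$ has all its coordinates in $[-1,1]$.
\end{lem}

\begin{proof}
Fix a determinant on $\mathrm{span}\, A$, and among the bases contained in $A$ take one that maximizes $|\det|$. The bound on the coordinates is then Cramer's rule.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{packing}:]
Let $S \subset B^X(p,R)$ be $\varepsilon$-separated. It is finite since $X$ is compact. Take $\delta$ from Lemma \ref{multiples}, and $\eta_i$-isometries $h_i : X \to X_i$ with $\eta_i \to 0$. Fix $i$ so large that $15\eta_i \leq \delta$ and $h_i$ maps $S$ bijectively onto an $\varepsilon$-separated subset $S'$ of $B^M(q,R)$, where $M = X_i$ and $q = h_i(p)$. Lemmas \ref{transfer} and \ref{multiples} give
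\[ \dim \mathrm{span}\, A_x(\varepsilon) \geq \dim V_\delta(M) \geq s \qquad \text{for all } x \in M. \]

For each $x \in S'$, apply Lemma \ref{basis} to $A_x(\varepsilon)$, let $v_1,\ldots,v_s$ be the first $s$ vectors of the resulting basis, and set
\[ G_x = \{\, 2(m_1v_1+\cdots+m_sv_s) : m_j \in \mathbb{Z},\ 0 \leq m_j \leq R/\varepsilon \,\} \subset \Lambda. \]
This set has at least $(R/\varepsilon)^s$ elements, and each of them satisfies $|g|_x \leq 2sR$. If $g, g' \in G_x$ are distinct, then $g-g'$ has a coordinate of absolute value at least $2$. It is therefore not in $A_x(\varepsilon)$, that is,
\begin{equation}\label{separated}
|g-g'|_x > \varepsilon.
\end{equation}

Now fix a lift $\hat{q} \in \hat{M}$ of $q$, and lift each $x \in S'$ to a point $\hat{x} \in B^{\hat{M}}(\hat{q},R)$. The points
\[ \hat{x}+g, \qquad x \in S', \quad g \in G_x, \]
all lie in $B^{\hat{M}}(\hat{q},(2s+1)R)$. Any two of them are more than $\varepsilon$ apart. For two points above the same $x$ this is (\ref{separated}), and for points above different elements of $S'$ it holds because $\hat{M} \to M$ does not increase distances. Since $(2s+1)R \leq 1$, Theorem \ref{BG} yields
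\[ \# S \cdot (R/\varepsilon)^s \leq C \big( (2s+1)R/\varepsilon \big)^n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}:]
We may assume $r \in \mathbb{N}$, and we take $s$ as in Theorem \ref{packing}. Let $p \in X$ be $k$-regular. For $\lambda \geq 1$, consider the finite $1$-separated set $T_\lambda = (2\mathbb{Z})^k \cap B^{\mathbb{R}^k}(0,\lambda)$. Since $(\varepsilon^{-1}X,p)$ converges to $(\mathbb{R}^k,0)$, for all small $\varepsilon$ the ball $B^X(p,\lambda\varepsilon)$ contains an $\varepsilon$-separated set with $\# T_\lambda$ points. Theorem \ref{packing} with $R = \lambda\varepsilon$ gives
\[ \# T_\lambda \leq C(2s+1)^n \lambda^{n-s} \qquad \text{for all } \lambda \geq 1. \]
As $\lambda \to \infty$, the ratio $\# T_\lambda/\lambda^k$ has a positive limit. Hence $k \leq n-s \leq n-r+\beta_1(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hausdorff}:]
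Cover $X$ by finitely many balls of radius $1/(2s+1)$. By Theorem \ref{packing}, a maximal $\varepsilon$-separated subset of $X$ has $O(\varepsilon^{s-n})$ points as $\varepsilon \to 0$. The closed $\varepsilon$-balls around these points cover $X$, so $\dim_H X \leq n-s \leq n-r+\beta_1(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} M. Anderson, \textit{On the topology of complete manifolds of non-negative Ricci curvature}. Topology 29 (1990), 41--55.

\bibitem{bgt} E. Breuillard, B. Green, T. Tao, \textit{The structure of approximate groups}. Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem{bbi} D. Burago, Y. Burago, S. Ivanov, \textit{A course in metric geometry}. American Mathematical Society, 2001.

\bibitem{cheeger-colding} J. Cheeger, T. Colding, \textit{Lower bounds on Ricci curvature and the almost rigidity of warped products}. Ann. of Math. 144 (1996), 189--237.

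\bibitem{gromov} M. Gromov, \textit{Metric structures for Riemannian and non-Riemannian spaces}. Birkh\"auser, 1999.

\bibitem{hatcher} A. Hatcher, \textit{Algebraic topology}. Cambridge University Press, 2002.

\bibitem{hhwz} H. Huang, X.-T. Huang, J. Wang, X. Zhu, \textit{Fibrations, the first Betti number, and almost nonnegative Ricci curvature}. arXiv:2605.24380.

\bibitem{huang-wang} S. Huang, B. Wang, \textit{Rigidity of the first Betti number via Ricci flow smoothing}. arXiv:2004.09762.

\bibitem{kapovitch-wilking} V. Kapovitch, B. Wilking, \textit{Structure of fundamental groups of manifolds with Ricci curvature bounded below}. arXiv:1105.5955.

\bibitem{naber-zhang} A. Naber, R. Zhang, \textit{Topology and $\varepsilon$-regularity theorems on collapsed manifolds with Ricci curvature bounds}. Geom. Topol. 20 (2016), 2575--2664.

\bibitem{pan-wei} J. Pan, G. Wei, \textit{Examples of Ricci limit spaces with non-integer Hausdorff dimension}. Geom. Funct. Anal. 32 (2022), 676--685.

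\bibitem{pan-ye} J. Pan, Z. Ye, \textit{Nonnegative Ricci curvature, splitting at infinity, and first Betti number rigidity}. arXiv:2404.10145.

\bibitem{petersen} P. Petersen, \textit{Riemannian geometry}, third edition. Springer, 2016.

\bibitem{santos-zamora} J. Santos-Rodr\'iguez, S. Zamora, \textit{On fundamental groups of $RCD$ spaces}. arXiv:2210.07275.

\bibitem{sormani-wei} C. Sormani, G. Wei, \textit{Hausdorff convergence and universal covers}. Trans. Amer. Math. Soc. 353 (2001), 3585--3602.

\bibitem{wang} J. Wang, \textit{Ricci limit spaces are semi-locally simply connected}. J. Differential Geom. 128 (2024).

\bibitem{zamora} S. Zamora, \textit{First Betti number and collapse}. arXiv:2209.12628.

\end{thebibliography}

\end{document}
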